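\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{restated}{Theorem 1}
\newcommand{\ex}{\operatorname{excess}}

\title{A Short Proof that Squares of Subcubic Graphs\\
Other than the Petersen Graph are 8-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{square} $G^2$ of a graph $G$ arises from $G$ by joining every two
vertices that have a common neighbor. Cranston and Kim proved that
$\chi_l(G^2)\leq 8$ for each connected graph $G$ of maximum degree at most 3,
with the single exception of the Petersen graph. Their proof, like a later one
by Cranston and Rabern, colors a shortest cycle last and needs a long case
analysis. We give a short, self-contained proof. It uses a cycle whose deletion
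leaves $G$ connected, and it colors all but at most seven vertices greedily.
The proof yields a linear-time algorithm.
\end{abstract}

\section{Introduction}

This note concerns list colorings of squares of graphs. All graphs are finite
and simple. The \emph{square} $G^2$ is obtained from $G$ by adding an edge
between every two vertices at distance 2. A graph is \emph{subcubic} if its
maximum degree $\Delta$ is at most 3. It is \emph{$k$-choosable} if, however we
give each vertex $v$ a list $L(v)$ of $k$ colors, some proper coloring takes
the color of each vertex from its list. The least such $k$ is the \emph{list
chromatic number} $\chi_l$.

Wegner~\cite{Wegner} conjectured, and Thomassen~\cite{Thomassen} proved, that
squares of planar subcubic graphs are 7-colorable; see~\cite{survey} for a
survey of the area. Without planarity we may need 10 colors, since the square
of the Petersen graph is $K_{10}$. For every other connected subcubic graph,
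the list version of Brooks' Theorem~\cite{ERT} gives $\chi_l(G^2)\leq 9$.
Cranston and Kim~\cite{CK} saved one more color.

\begin{theorem}[Cranston and Kim]
\label{main}
Every connected subcubic graph $G$ other than the Petersen graph has
$\chi_l(G^2)\leq 8$.
\end{theorem}

The bound is sharp, because the 8-cycle with its four long diagonals has square
$K_8$.

We know of two earlier proofs. Cranston and Kim exclude, in turn, vertices of
degree at most 2, triangles, 4-cycles, three arrangements of 5-cycles, and
6-cycles; they then treat a shortest cycle in five further cases. Many of these
steps branch according to how the lists intersect. Cranston and
Rabern~\cite{CR} extended the theorem to larger maximum degree and to online
list coloring. They treat girths 4, 5, 6, 7, and at least 8 separately, with
about a dozen reducible configurations, some of which are verified by the
Alon--Tarsi Theorem. Both proofs color everything far from a shortest cycle
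first, so the important choices must be made when few colors remain.

We make the important choices early, while the lists are long. Our model is
Lov\'asz's proof~\cite{Lovasz} of Brooks' Theorem, which gives two nonadjacent
vertices the same color and then colors greedily toward a common neighbor.
Bonamy and Bousquet~\cite{BB} used two such pairs to prove the analogue of
Theorem~\ref{main} for third and higher powers. In those powers the greedy
order can step over the precolored vertices. In the square it cannot, so we
must keep the uncolored part of $G$ connected. The new idea here is to choose
the pairs along a \emph{nonseparating} induced cycle. Such cycles were found by
Tutte~\cite{Tutte} in 3-connected graphs, and by Thomassen and Toft~\cite{TT}
in connected graphs of minimum degree at least 3. With this choice, one short
argument handles length 5 and another handles all greater lengths.

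Section~\ref{prelims} contains three coloring lemmas, and Section~\ref{mainsec}
contains the proof of Theorem~\ref{main}. We prove everything that we use.
Section~\ref{algs} explains how to find the coloring in linear time.

\section{Preliminaries}
\label{prelims}

Fix a connected subcubic graph $G$ and lists $L(v)$ of size 8. The words
\emph{adjacent}, \emph{neighbor}, and \emph{connected} always refer to $G$. As
in~\cite{CR}, two vertices are \emph{linked} if they are adjacent in $G^2$. A
\emph{partial coloring} gives some of the vertices colors from their lists, so
that linked vertices get different colors. For an uncolored vertex $v$, let
$A(v)$ be the set of colors in $L(v)$ that appear on no vertex linked with $v$.
Following~\cite{CK}, let
\[
\ex(v)=1+|A(v)|-(\text{the number of uncolored vertices linked with } v).
\]
Both $A(v)$ and $\ex(v)$ refer to the current partial coloring. When no vertex
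is colored, $\ex(v)=9-d_{G^2}(v)\geq 0$. Coloring a vertex linked with $v$
removes at most one color from $A(v)$, so \emph{the excess never decreases}. In
particular, a vertex linked with $t$ uncolored vertices always has
$|A(v)|\geq t-1$.

Our first lemma is the greedy argument of~\cite{CK}.

\begin{lemma}
\label{greedy}
Suppose that the uncolored vertices induce a connected subgraph $H$ of $G$, and
let $xy$ be an edge of $H$.
\begin{enumerate}
\item[(a)] If $\{x,y\}\subseteq S\subseteq V(H)$, then we can color all of
$H-S$, leaving $S$ uncolored.
\item[(b)] If $\ex(x)\geq 1$ and $\ex(y)\geq 2$, then we can finish the
coloring.
\end{enumerate}
\end{lemma}
\begin{proof}
Color the vertices of $H-S$ in order of nonincreasing distance in $H$ from
$\{x,y\}$. When we reach $v$, take a shortest path in $H$ from $v$ to $\{x,y\}$
and extend it by the edge $xy$. The two vertices after $v$ on this path are
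uncolored, so $|A(v)|\geq 1$. This proves (a). For (b), apply (a) with
$S=\{x,y\}$. Now $|A(x)|\geq 1$ and $|A(y)|\geq 2$, so we can color $x$ and
then $y$.
\end{proof}

The next lemma shows that when lists are long, one unlinked pair can raise the
excess of several vertices at once.

\begin{lemma}
\label{pair}
Let $a$ and $b$ be distinct uncolored vertices that are not linked, and let $X$
be a set of uncolored vertices, each linked with both $a$ and $b$. If
$|A(a)|\cdot|A(b)|>16|X|$, then we can color $a$ and $b$ so that the excess of
every vertex of $X$ increases.
\end{lemma}
\begin{proof}
A choice $(\alpha,\beta)\in A(a)\times A(b)$ increases the excess of $x\in X$
unless $\alpha$ and $\beta$ are distinct elements of $A(x)$. So we are done if
$A(a)$ and $A(b)$ share a color. Otherwise, the number of choices that fail for
$x$ is $|A(a)\cap A(x)|\cdot|A(b)\cap A(x)|$. The two factors sum to at most 8,
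so their product is at most 16. Hence some choice fails for no $x\in X$.
\end{proof}

Our last tool is a list version of one of the configurations in~\cite{CR}.

\begin{lemma}
\label{five}
Suppose that the uncolored vertices induce a connected subgraph of $G$. Let
$w,x,y,p,q$ be five of them, some two adjacent, such that $w$ and $y$ are not
linked but all other pairs among the five are linked. If $\ex(x)\geq1$ and
$\ex(y)\geq1$, then we can finish the coloring.
\end{lemma}
\begin{proof}
By Lemma~\ref{greedy}(a), color everything but these five vertices. Now
$|A(x)|\geq4$ and $|A(w)|\geq2$, and each of $A(y),A(p),A(q)$ has size at least
3. We color $w$ so that afterward $|A(x)\cup A(y)|\geq4$. A color $\gamma$
fails to achieve this only if $A(x)\setminus A(y)=\{\gamma\}$, so some color of
$A(w)$ succeeds. Next color $p$ and $q$ greedily. The sets $A(x)$ and $A(y)$
are still nonempty, and their union has size at least 2. So we can give $x$ and
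$y$ distinct colors.
\end{proof}

\section{General subcubic graphs}
\label{mainsec}

We first dispose of small degrees and short cycles, much as in~\cite{CK,CR}. We
then find a nonseparating cycle and use it to prove the theorem.

\begin{lemma}
\label{girth}
If $G$ has a vertex of degree at most 2 or a cycle of length at most 4, then
$G^2$ can be colored from its lists.
\end{lemma}
\begin{proof}
We may assume that $G$ has an edge, and we start with no vertex colored. A
vertex of degree at most 2 has excess at least 3, and its neighbors have excess
at least 1. Each vertex of a triangle has excess at least 2. In both cases
Lemma~\ref{greedy}(b) applies.

So let $G$ be cubic and triangle-free, with a 4-cycle $v_1v_2v_3v_4$, and let
$u_i$ be the neighbor of $v_i$ off this cycle. Each $v_i$ has excess at least
1. If $v_1$ lies on a second 4-cycle, then $\ex(v_1)\geq2$ and
Lemma~\ref{greedy}(b) applies again. Assume that it does not. Then $v_1$ is the
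only neighbor of $u_1$ on the cycle.

If $u_1u_3\notin E(G)$, then $u_1$ is not linked with $v_3$, and we apply
Lemma~\ref{five} with $(w,x,y,p,q)=(u_1,v_1,v_3,v_2,v_4)$. If
$u_1u_3\in E(G)$, let $w$ be the third neighbor of $u_1$. An edge from $w$ to
$u_3$, $v_2$, or $v_4$ would create a triangle or a second 4-cycle through
$v_1$. So $w$ is not linked with $v_3$, and we apply Lemma~\ref{five} with
$(x,y,p,q)=(v_1,v_3,u_1,u_3)$.
\end{proof}

The connectivity assertion in the next lemma is a special case of the result of
Thomassen and Toft~\cite{TT}. We use the standard method of making a component
as large as possible.

\begin{lemma}
\label{cycle}
If $G$ is cubic with girth at least 5, then $G$ has an induced cycle $C$ such
that $G-V(C)$ is connected and no vertex off $C$ has two neighbors on $C$.
\end{lemma}
\begin{proof}
Choose an induced cycle $C$ and a component $M$ of $G-V(C)$ with $|V(M)|$ as
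large as possible. The vertex set of any cycle contains an induced cycle, so
every connected subgraph with more vertices than $M$ meets every cycle of $G$.

Each vertex of $C$ has exactly one neighbor off $C$. Let $x\in V(C)$ have its
neighbor in $M$; then $G-V(M)-x$ is a forest. Any other component of $G-V(C)$
is therefore a tree, and so has a vertex with two neighbors on $C$. Both lie on
the path $C-x$, which gives a cycle in $G-V(M)-x$, a contradiction. Thus
$M=G-V(C)$.

Suppose that $z\in V(M)$ has two neighbors on $C$. At least five edges join $C$
to $M$, so $z$ is not the only vertex of $M$. Hence $z$ has degree 1 in $M$,
and $M-z$ is connected. The two neighbors of $z$ split $C$ into two paths, each
with at least two interior vertices. Adding the interior of one path to $M-z$
gives a connected subgraph with more vertices than $M$. It misses the cycle
formed by $z$ and the other path, a contradiction.
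\end{proof}

\begin{restated}
Every connected subcubic graph $G$ other than the Petersen graph has
$\chi_l(G^2)\leq 8$.
\end{restated}
\begin{proof}
By Lemma~\ref{girth}, we may assume that $G$ is cubic with girth at least 5.
Let $C=v_0v_1\ldots v_{k-1}$ be the cycle from Lemma~\ref{cycle}, with
subscripts modulo $k$. Let $M=G-V(C)$, and let $u_i$ be the neighbor of $v_i$
in $M$. Since $C$ is induced and the $u_i$ are distinct, we know all links that
involve $C$:
\begin{itemize}
\item two vertices of $C$ are linked exactly when their distance along $C$ is
at most 2;
\item $u_i$ is linked with $v_{i-1},v_i,v_{i+1}$, and with any other $v_j$
exactly when $u_iu_j\in E(G)$.
\end{itemize}
Call $u_i$ \emph{removable} if all the other $u_j$ lie in one component of
$M-u_i$. Some $u_i$ is removable: if $u_i$ is one farthest from $u_1$ in $M$,
then shortest paths in $M$ from $u_1$ to the others avoid it.

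In each case below, we first fix the labeling of $C$ and then apply the
following claim.

\medskip
\textbf{Claim:} Let $F$ be the union of the components of $M-u_0$ that contain
no $u_i$. We can color $F$ and nothing else, and then $|A(u_0)|\geq5$ and
$|A(v_i)|=8$ for all $i\neq0$.

Color $F$ by Lemma~\ref{greedy}(a). Since $M$ contains a path from $u_0$ to
$u_1$, at least one of the two neighbors of $u_0$ in $M$ is outside $F$. So at
most one edge of $G$ leaves $F$, and that edge ends at $u_0$. Thus $u_0$ is
linked with at most three vertices of $F$, and each $v_i$ with $i\neq0$ is
linked with none. This proves the claim.

\medskip
\textbf{Case 1:} $k=5$. Consider the cyclic sequence of pairs
$u_0u_2,\,u_2u_4,\,u_4u_1,\,u_1u_3,\,u_3u_0$. They are not all edges, since $G$
is not the Petersen graph. If some pair is an edge, rotate the labels so that
$u_0u_2\notin E(G)$ and $u_2u_4\in E(G)$, and let $w=u_2$. If none is an edge,
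rotate the labels so that $u_0$ is removable, and let $w=u_4$. Either way,
$u_0$ is not linked with $v_2$; the vertices $u_2$ and $u_4$ lie in one
component of $M-u_0$; and $w$ is linked with $v_3$, $v_4$, and exactly one of
$v_0,v_1$.

Color $F$ as in the claim. Since $5\cdot8>32$, Lemma~\ref{pair} lets us color
$u_0$ and $v_2$ so that $v_0$ and $v_1$ both have excess at least 1. Each
uncolored component of $M-u_0$ contains $u_1$, $u_3$, or $u_4$, and so is
attached to the path $v_3v_4v_0v_1$. Hence the uncolored vertices induce a
connected subgraph. We finish by Lemma~\ref{five}, with
$\{x,y\}=\{v_0,v_1\}$ and $\{p,q\}=\{v_3,v_4\}$.

\medskip
\textbf{Case 2:} $k\geq6$. Label $C$ so that $u_0$ is removable. Since $u_0$
has only two neighbors in $M$, it is nonadjacent to one of the three distinct
vertices $u_{-2},u_2,u_3$. After reversing the direction of $C$ if necessary,
$u_0$ is not linked with $v_j$ for some $j\in\{-2,3\}$.

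Color $F$ as in the claim. Since $8\cdot8>32$, Lemma~\ref{pair} lets us color
the unlinked vertices $v_{-1}$ and $v_2$ so that $v_0$ and $v_1$ both have
excess at least 1. Now $|A(u_0)|\geq3$ and $|A(v_j)|\geq6$. Both $u_0$ and
$v_j$ are linked with $v_0$ if $j=-2$, and with $v_1$ if $j=3$. Since
$3\cdot6>16$, Lemma~\ref{pair} lets us color $u_0$ and $v_j$ so that $v_0$ or
$v_1$ has excess at least 2.

Since $u_0$ is removable, the uncolored part of $M$ is connected and contains
every $u_i$ with $i\neq0$. Each uncolored $v_i$ with $i\neq0$ is adjacent to
this part, and $v_0$ is adjacent to $v_1$. So the uncolored vertices induce a
connected subgraph, and we finish by applying Lemma~\ref{greedy}(b) to the edge
$v_0v_1$.
\end{proof}

\section{Efficient Algorithms}
\label{algs}

The proof in~\cite{CK} gives a linear-time algorithm, and so does ours. Outside
Lemma~\ref{cycle}, we need only a constant-time test at each vertex, a bounded
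number of breadth-first searches and greedy passes, and a bounded number of
choices from lists of size at most 8. It remains to find $C$.

Let $z_1,\ldots,z_n$ be a breadth-first order of $G$, and let $i$ be least such
that $G-\{z_1,\ldots,z_i\}$ is a forest. We find $i$ in linear time by deleting
the vertices in order and, after each deletion, repeatedly discarding vertices
of degree at most 1. Since $G-z_1$ has minimum degree 2, we have $i\geq2$, so
$z_i$ has an earlier neighbor and at most two later ones. Thus
$G-\{z_1,\ldots,z_{i-1}\}$ has a unique cycle $C$, which is induced and
contains $z_i$. The vertices $z_1,\ldots,z_{i-1}$ lie in one component $M$ of
$G-V(C)$. The second paragraph of the proof of Lemma~\ref{cycle}, with $x=z_i$,
shows that there is no other component.

While some vertex $z$ off $C$ has two neighbors on $C$, we replace the interior
of either path between them by $z$. As in the last paragraph of that proof,
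$G-V(C)$ stays connected, and $C$ stays induced. The only new candidate for $z$
is the third neighbor of the old one. So each step shortens $C$ and takes time
proportional to the decrease in length, and the total time is linear.

\section{Future Work}

Cranston and Rabern~\cite{CR} proved the bound $\Delta^2-1$ for squares of all
connected graphs with $\Delta\geq3$ other than Moore graphs, even for online
list coloring. We have not reproved these extensions. Our proof of
Lemma~\ref{pair} needs the lists in advance, and our proof of
Lemma~\ref{cycle} uses that $G$ is cubic.

\begin{question}
Do nonseparating cycles give a similarly short proof of the bound $\Delta^2-1$
when $\Delta\geq4$?
\end{question}

Cranston and Kim also asked whether lists of size 7 suffice when $G$ is planar
and subcubic. Kim, Lian, Nakamoto, and Ozeki~\cite{KLNO} proved this when $G$
has no 5-cycle. To our knowledge, the general question is still open.

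\end{document}
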